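\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\kr}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The error term in Kolitsch identities]{$N$-colored generalized Frobenius partitions: The error term in Kolitsch identities in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

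\begin{abstract}
For squarefree $N$ prime to $6$, Aygin and Nguyen wrote the number $c\phi_N(n)$ of $N$-colored generalized Frobenius partitions as a sum of partition numbers plus an error term coming from an undetermined cusp form. We prove such an identity for every $N\geq 1$ and give the cusp form explicitly, as a finite sum of theta series times powers of $\eta$. All of these identities are coefficients of a single formula for the logarithm of a quotient of two double theta series. As an application, we find every $N$ and every arithmetic progression on which $c\phi_N$ is a finite linear combination of partition numbers. This happens only for $N=1,5,7,11$ and, on an explicit family of progressions, for $N=13$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\nn$ for the positive integers, $\nn_0=\nn\cup\{0\}$, and $\hh$ for the upper half plane. We put $e(x)=e^{2\pi i x}$, and $q=e(z)$, $\zeta=e(w)$ for $z\in\hh$, $w\in\cc$. As usual $(q;q)_\infty=\prod_{n\geq1}(1-q^n)$ and $\eta(z)=q^{1/24}(q;q)_\infty$. The partition function is denoted by $P(n)$. Counting functions are taken to be $0$ at arguments $n\notin\nn_0$.

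Define integers $c\phi_N(n,r)$ by
\begin{equation}\label{defc}
\prod_{j\geq1}(1+\zeta q^j)^N(1+\zeta^{-1}q^{j-1})^N=\sum_{n\geq0}\sum_{r\in\zz}c\phi_N(n,r)q^n\zeta^r .
\end{equation}
Then $c\phi_N(n):=c\phi_N(n,0)$ is Andrews' count of the $N$-colored generalized Frobenius partitions of $n$ \cite{andrews}, and $c\phi_1=P$. The other values of $r$ count arrays with rows of unequal length, see \cite{jrw}. By \cite[Theorem 5.2]{andrews},
\[
(q;q)_\infty^N\sum_{n\geq0}c\phi_N(n)q^n=f_{\theta_{N-1}}(z):=\sum_{\substack{\vx\in\zz^N\\ x_1+\dots+x_N=0}}q^{|\vx|^2/2}.
\]
For three values of $N$, Kolitsch \cite{kol1,kol2} reduced $c\phi_N$ to $P$.

\begin{theorem}[Kolitsch]
If $N\in\{5,7,11\}$, then
\[
c\phi_N(n)=N\,P\Bigl(Nn-\frac{N^2-1}{24}\Bigr)+P(n/N).
\]
\end{theorem}

Chan, Wang and Yang \cite{cwy} found that a correction is needed at $N=13$:
\begin{equation}\label{cwy13}
c\phi_{13}(n)=13P(13n-7)+P(n/13)+b_{13}(n),\qquad \sum_{n\geq1}b_{13}(n)q^n=26q\frac{(q^{13};q^{13})_\infty}{(q;q)_\infty^2}.
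\end{equation}
They also computed the corrections for $17$, $19$ and $23$, and described the correction for a general prime through a modular function. Aygin and Nguyen \cite{an} then treated composite $N$. For odd $N$, let $\chi_N$ be the Kronecker symbol attached to $(-1)^{(N-1)/2}N$.

\begin{theorem}[Aygin--Nguyen]\label{anth}
Let $N>1$ be squarefree and prime to $6$. Then
\[
c\phi_N(n)=\sum_{d\mid N}\frac Nd\,P\Bigl(\frac{N}{d^2}n-\frac{N^2-d^2}{24d^2}\Bigr)+b_N(n),
\]
where $(q;q)_\infty^N\sum b_N(n)q^n\in S_{(N-1)/2}(\Gamma_0(N),\chi_N)$. Unless $N\in\{5,7,11\}$, infinitely many $b_N(n)$ are nonzero.
\end{theorem}

Their proof compares Eisenstein parts, so it does not identify the cusp form. Our purpose is to compute this cusp form, with no hypothesis on $N$, and then to decide when it can be traded for further partition numbers.

If $(N,6)>1$, the argument $Nn-(N^2-1)/24$ is not an integer. We therefore extend $P$ to a function $\hP$ on $\qq$. For $n\in\zz$ put
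\begin{equation}\label{defP}
\begin{aligned}
\hP\Bigl(gn-\frac{g^2-1}{24}\Bigr)&=\frac1g\,c\phi_g(n)&&(g=1,2,3,4,6,12),\\
\hP\Bigl(gn+\frac{2g^2+1}{24}\Bigr)&=\frac1g\,c\phi_g(n,-g/2)&&(g=4,12).
\end{aligned}
\end{equation}
These eight progressions are disjoint, and we set $\hP=0$ off their union. On $\zz$ we have $\hP=P$.

Let $\chi=\kr{12}{\cdot}$. Let $\cS_N$ be the finite set of pairs $(\vm,\vk)\in\nn^\ell\times\nn^j$, where $\ell\geq1$ and $j\geq0$ vary, such that
\[
|\vm|^2+12|\vk|^2=N,\qquad (m_1\cdots m_\ell,6)=1,\qquad \ell+j<N .
\]
To such a pair we attach the theta series
\[
\Theta_{\vm,\vk}(z)=\sum_{\substack{\vx\in\zz^\ell,\ \vy\in\zz^j\\ \vm\cdot\vx+\vk\cdot\vy=0}}\chi(m_1\cdots m_\ell\,y_1\cdots y_j)\,q^{|\vx|^2/2+|\vy|^2/24}.
\]
Finally, let
\[
G(x)=\frac{2\sqrt3}{x}\Bigl(1-\frac{6}{\pi\sqrt x}\Bigr)e^{\pi\sqrt x/6},
\]
and write $s(n)\approx s'(n)$ if $s(n)=s'(n)(1+O(e^{-c\sqrt n}))$ for some $c>0$ as $n\to\infty$. In this notation, Hardy and Ramanujan \cite{hr} proved $P(n)\approx G(24n-1)$.

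\begin{theorem}[Main Theorem]\label{mainth}
Let $N$ be any positive integer and let $g=(N,12)$.
\begin{itemize}
\item[i)] For all $n\in\nn_0$,
\begin{equation}\label{maineq}
c\phi_N(n)=\sum_{d\mid(N/g,\,n)}\frac Nd\,\hP\Bigl(\frac{N}{d^2}n-\frac{N^2-d^2}{24d^2}\Bigr)+b_N(n),
\end{equation}
where $C_N(z):=(q;q)_\infty^N\sum_{n\geq0}b_N(n)q^n$ is given by
\begin{equation}\label{cuspeq}
C_N(z)=N\sum_{(\vm,\vk)\in\cS_N}(-1)^{j+1}\frac{(\ell+j-1)!}{\ell!\,j!}\,\eta(z)^{N-\ell-j}\,\Theta_{\vm,\vk}(z).
\end{equation}
\item[ii)] $C_N$ is a cusp form with the weight, level and multiplier of $f_{\theta_{N-1}}$. For odd $N$ it lies in $S_{(N-1)/2}(\Gamma_0(N),\chi_N)$. Moreover $C_N/\eta^{11}$ still vanishes at every cusp. If $N\leq12$ then $C_N=0$, and if $N\geq13$ then $C_N/\eta^{12}$ has a pole at the cusp $0$.
\item[iii)] If $N\geq13$ and $D=N^2-12N+12$, then
\[
b_N(n)\approx\frac{2D^{3/2}}{N}\,G\Bigl(\frac{D(24n-N)}{N}\Bigr).
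\]
\end{itemize}
\end{theorem}

If $(N,6)=1$, only the ordinary function $P$ occurs in \eqref{maineq}. If $N$ is also squarefree, the terms with $d\nmid n$ in Theorem \ref{anth} vanish, so \eqref{cuspeq} is the cusp form of that theorem. If $N\mid12$, then \eqref{maineq} merely repeats \eqref{defP}; Theorem \ref{classth} below shows that for $N>1$ these cases cannot be reduced to $P$. For $N=8,9,10$ we get
\begin{gather*}
c\phi_8(n)=2c\phi_4(2n-1,-2)+c\phi_4(n/2),\qquad c\phi_9(n)=3c\phi_3(3n-1)+c\phi_3(n/3),\\
c\phi_{10}(n)=5c\phi_2(5n-2)+c\phi_2(n/5).
\end{gather*}
The relation for $N=9$ goes back to Kolitsch, see \cite{wang}. For $13\leq N\leq24$ the set $\cS_N$ has one element, and
\[
C_N(z)=N\eta(z)^{11}\sum_{\vx\in\zz^{N-12}}\chi\Bigl(\sum_a x_a\Bigr)\,q^{|\vx|^2/2+(\sum_a x_a)^2/24}.
\]
In particular $C_{13}=26\eta(z)^{11}\eta(13z)$, which is \eqref{cwy13}. The next case is
\[
C_{25}=25\bigl(\eta^{11}\Theta_{(1,\dots,1),(1)}-\eta^{22}\Theta_{(1),(1,1)}+\eta^{24}\bigr).
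\]
For instance, $c\phi_{25}(2)=91250=25P(24)+25(2080-6+1)$.

As in the work of Jiang, Rolen and Woodbury \cite{jrw}, we view \eqref{defc} as the $N$-th power of a Jacobi form $\xi$. The sum in \eqref{maineq} is then a Fourier coefficient of a Hecke transform $H_N$ of $\xi^g$. The central result, Theorem \ref{genth}, says that
\[
\sum_{N\geq1}H_N\frac{t^N}{N}=-\log(1-X)
\]
for an explicit quotient $X=\xi t+O(t^{13})$ of theta series. Kolitsch's identities are exact because $X$ has no terms between $t$ and $t^{13}$. Theorem \ref{genth} applies to all the numbers $c\phi_N(n,r)$; for $N=5,7,11$, Kolitsch identities for these were given recently by Chen \cite[Theorem 3.1]{chen}. To prove Theorem \ref{genth} we show that both sides are symmetric in $t$ and $q^{1/12}$. Such a symmetry is the basis of the exponential lift of Gritsenko and Nikulin \cite{gn}, and its use to control a series of Jacobi forms is due to Aoki \cite{aoki}.

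The nonvanishing of $b_N$ does not exclude a different expression of $c\phi_N$ through $P$. In fact one exists for $N=13$.

\begin{theorem}\label{th13}
If $m\in\nn$ and $m\equiv2,3,5,7,9,10\pmod{13}$, then
\begin{align*}
13\,c\phi_{13}(13m)={}&169P(169m-7)+250P(25m-1)\\
&+\Bigl(21-10\kr{m+1}{5}\Bigr)P(m)+2P\Bigl(\frac{m+1}{25}\Bigr),
\end{align*}
where $\kr{\cdot}{5}$ is the Legendre symbol.
\end{theorem}

We use Theorem \ref{mainth} to find all cases in which an identity of this kind holds. Let $\cA\subseteq\nn$ be an infinite arithmetic progression. Call a sequence $s$ \emph{$P$-linear on $\cA$} if, for all large $n\in\cA$, it equals a finite sum
\[
\sum_i c_i(n)P(\alpha_in+\beta_i),
\]
where $\alpha_i\in\qq_{>0}$, $\beta_i\in\qq$, and the $c_i$ are polynomials in $n$ with periodic complex coefficients. Define \emph{$\hP$-linear} in the same way. A $P$-linear sequence is $\hP$-linear, because the condition $\alpha_in+\beta_i\in\zz$ is periodic. Let $\cE$ be the set of $n\in\nn$ such that $24n-13$ is an odd power of $13$ times a quadratic nonresidue modulo $13$.

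\begin{theorem}\label{classth}
Let $N\in\nn$ and let $\cA$ be an infinite arithmetic progression.
\begin{itemize}
\item[i)] $c\phi_N$ is $P$-linear on $\cA$ if and only if $N\in\{1,5,7,11\}$, or $N=13$ and $\cA\subseteq\cE$.
\item[ii)] $c\phi_N$ is $\hP$-linear on $\cA$ if and only if $N\leq12$, or $N=13$ and $\cA\subseteq\cE$.
\end{itemize}
\end{theorem}

Section \ref{secprelim} collects what we need about Jacobi forms and their coefficients. Section \ref{sechecke} constructs $H_N$, and Section \ref{secX} constructs $X$. In Section \ref{secmain} we compare the two and deduce Theorem \ref{mainth}. Theorems \ref{th13} and \ref{classth} are proved in Section \ref{secclass}.

\section{Notation and preliminaries}\label{secprelim}

Put $v=q^{1/12}$. Let $\nu$ be the character of $SL_2(\zz)$ defined by $\eta^2(\gamma z)=\nu(\gamma)(cz+d)\eta^2(z)$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For $N\in\nn$, let $J_N$ be the space of holomorphic functions $F$ on $\hh\times\cc$ which satisfy
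\begin{align}
F(z,w+kz+l)&=(-1)^{N(k+l)}q^{-Nk^2/2}\zeta^{-Nk}F(z,w)&&(k,l\in\zz),\label{ell}\\
F\Bigl(\gamma z,\frac{w}{cz+d}\Bigr)&=\nu(\gamma)^Ne\Bigl(\frac{Ncw^2}{2(cz+d)}\Bigr)F(z,w)&&(\gamma\in SL_2(\zz)),\label{modu}
\end{align}
and whose Fourier expansion lies in $\cc[\zeta^{\pm1/2}][[v]]$. These are weak Jacobi forms of weight $0$ and index $N/2$, and $J_NJ_{N'}\subseteq J_{N+N'}$. By the triple and quintuple product identities,
\begin{align}
\xi(z,w)&:=\frac1{\eta(z)}\sum_{n\in\zz}\kr{-4}{n}q^{n^2/8}\zeta^{n/2}=v\zeta^{1/2}\prod_{j\geq1}(1-\zeta q^j)(1-\zeta^{-1}q^{j-1}),\label{defxi}\\
\psi(z,w)&:=\frac1{\eta(z)}\sum_{m\in\zz}\chi(m)q^{m^2/24}\zeta^m=\frac{\xi(z,4w)}{\xi(z,2w)}.\label{defpsi}
\end{align}
The transformation laws of the odd Jacobi theta function (see \cite{gn,gri}) say that $\xi\in J_1$. Hence $\xi(z,mw)\in J_{m^2}$ if $(m,6)=1$, and $\psi(z,kw)\in J_{12k^2}$ for $k\in\nn$. As a function of $w$, the form $\xi$ has simple zeros on $\zz z+\zz$ and no others.

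The argument for our first lemma is that of \cite[Lemma 1.6]{gri}.

\begin{lemma}\label{rigid}
If $F\in J_N$ and $F=O(v^N)$, then $F$ is a constant multiple of $\xi^N$.
\end{lemma}

\begin{proof}
Suppose $F\neq0$, and let $f(z)w^k$ be its first nonzero Taylor term at $w=0$. By \eqref{modu} and the hypothesis, $f/\eta^{2N}$ is a nonzero holomorphic modular form of weight $k-N$ on $SL_2(\zz)$. Thus $k\geq N$. So $F/\xi^N$ is an elliptic function of $w$ without poles, and does not depend on $w$. This forces $k=N$. Since $\xi=2\pi i\eta^2w+O(w^3)$, the quotient $F/\xi^N$ is a constant multiple of $f/\eta^{2N}$. This form has weight $0$, so it is constant.
\end{proof}

For $F\in J_N$ put
\[
\widetilde F(z,w)=(-i)^Nq^{N/8}\zeta^{-N/2}F\Bigl(z,w+\frac{1-z}2\Bigr).
\]
This operation respects products. It replaces $\zeta^{r+N/2}$ by $(-1)^rq^{-r/2-N/8}\zeta^r$. Substituting $n=2x+m$ in \eqref{defxi} and $m=y+6k$ in \eqref{defpsi}, we find that it acts by
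\begin{equation}\label{flow}
\xi(z,mw)\mapsto\kr{-4}{m}\frac1\eta\sum_{x\in\zz}q^{x^2/2}\zeta^{mx},\qquad
\psi(z,kw)\mapsto\frac1\eta\sum_{y\in\zz}\chi(y)q^{y^2/24}\zeta^{ky}.
\end{equation}
The quotient $\widetilde F/\widetilde\xi^N$ is an even elliptic function of $w$. It is also invariant under $(z,w)\mapsto(-1/z,w/z)$, since this substitution preserves the half period $(1-z)/2$ modulo the lattice. Hence $\widetilde F$ is even and $1$-periodic in $w$, and
\[
\widetilde F(z,w+z)=q^{-N/2}\zeta^{-N}\widetilde F(z,w),\qquad \widetilde F\Bigl(-\frac1z,\frac wz\Bigr)=e\Bigl(\frac{Nw^2}{2z}\Bigr)\widetilde F(z,w).
\]
We obtain the usual theta decomposition (compare \cite[\S5]{ez} and \cite{jrw})
\[
\widetilde F=\sum_{r\in\zz}h_r(z)q^{r^2/(2N)}\zeta^r,\qquad h_r=h_r[F]=\sum_{\Delta\in\zz}c_F(\Delta,r)q^{\Delta/(24N)},
\]
where $h_{r+N}=h_{-r}=h_r$. Poisson summation gives
\begin{equation}\label{Slaw}
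h_r(z)=\sqrt{-iz/N}\sum_{s\bmod N}e(rs/N)\,h_s(-1/z).
\end{equation}
In terms of $F$ itself,
\begin{equation}\label{hr}
h_r=(-1)^rq^{-(r+N/2)^2/(2N)}\,[\zeta^{r+N/2}]F .
\end{equation}
The exponents of $q$ in $F$ lie in $N/12+\zz$. So $c_F(\Delta,r)=0$ unless
\begin{equation}\label{adm}
\Delta\equiv-N^2-12r(r+N)\pmod{24N}.
\end{equation}

For $F=\xi^N$, equations \eqref{defc}, \eqref{defxi} and \eqref{hr} give
\begin{equation}\label{cxi}
c_{\xi^N}\bigl(24Nn-N^2-12r(r+N),\,r\bigr)=c\phi_N(n,r),
\end{equation}
while \eqref{flow} gives
\begin{equation}\label{lead}
\eta^Nh_r[\xi^N]=\binom Nrq^{r(N-r)/(2N)}(1+O(q))\qquad(0\leq r\leq N).
\end{equation}
By \eqref{cxi}, the definition \eqref{defP} can be restated as follows. Let $g\mid12$, and suppose that either $r\equiv0\pmod g$, or $4\mid g$ and $r\equiv g/2\pmod g$. If $\Delta$ satisfies \eqref{adm} with $N=g$, then
\begin{equation}\label{Pc}
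c_{\xi^g}(\Delta,r)=g\,\hP\Bigl(\frac{\Delta+1}{24}\Bigr).
\end{equation}

The next proposition is the first step of the circle method of \cite{hr}. We include the proof because the exact constant matters later.

\begin{proposition}\label{asym}
Let $F\in J_N$ and $D\in\nn$, and suppose that $c_F(\Delta,s)=0$ whenever $\Delta<-D$. There is $c>0$ such that, as $\Delta\to\infty$ subject to \eqref{adm},
\[
c_F(\Delta,r)=\bigl(\kappa_r+O(e^{-c\sqrt\Delta})\bigr)\,G\Bigl(\frac{D\Delta}{N^2}\Bigr),\qquad
\kappa_r=\frac{D^{3/2}}{N^2}\sum_{s\bmod N}e(rs/N)\,c_F(-D,s).
\]
\end{proposition}

\begin{proof}
Put $\mu=D/(24N)$, $\lambda=\Delta/(24N)$ and $y=\sqrt{\mu/\lambda}$. We may assume $y\leq1/4$. Let $K=(N/D)^{3/2}\kappa_r$ and $\mu'=\max(\mu-\frac1{24N},\frac\mu4)<\mu$. We claim that on the segment from $-\frac12+iy$ to $\frac12+iy$,
\begin{equation}\label{arc}
h_r(z)=K\sqrt{-iz}\,e(\mu/z)+O(e^{2\pi\mu'/y}).
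\end{equation}
If $\im(-1/z)\geq1$, this follows from \eqref{Slaw}, because $\im(-1/z)\leq1/y$. Otherwise the main term in \eqref{arc} is bounded, and every point of the $SL_2(\zz)$-orbit of $z$ has imaginary part at most $1/(4y)$. By \eqref{Slaw} and \eqref{adm}, the function $(\im z)^{-1/2}\sum_{s\bmod N}|h_s(z)|^2$ is $SL_2(\zz)$-invariant. Moving $z$ into the standard fundamental domain gives $h_r(z)=O(e^{2\pi\mu/(4y)})$, which proves \eqref{arc}.

Multiply \eqref{arc} by $e(-\lambda z)$, integrate over the segment, and put $u=-iz$ and $Y=4\pi\sqrt{\mu\lambda}$. This gives
\[
c_F(\Delta,r)=\frac Ki\int_{y-i/2}^{y+i/2}u^{1/2}e^{2\pi(\mu/u+\lambda u)}\,du+O\bigl(e^{(1+\mu'/\mu)Y/2}\bigr).
\]
Extending the path horizontally to $-\infty$ at both ends changes the integral by $O(e^{Y/2})$. By Hankel's formula, the first term then becomes $2\pi K(\mu/\lambda)^{3/4}I_{-3/2}(Y)$. Since
\[
I_{-3/2}(Y)=\sqrt{\frac2{\pi Y}}\Bigl(\sinh Y-\frac{\cosh Y}Y\Bigr),\qquad Y=\frac\pi6\sqrt{\frac{D\Delta}{N^2}},
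\]
this equals $\kappa_rG(D\Delta/N^2)+O(1)$.
\end{proof}

By \eqref{lead}, the proposition applies to $\xi^N$ with $D=N^2$ and $\kappa_r=N$. Therefore
\begin{equation}\label{asymP}
c\phi_N(n)\approx N\,G(N(24n-N)),\qquad \hP(x)\approx G(24x-1),
\end{equation}
where $x\to\infty$ through the eight progressions in \eqref{defP}.

\section{Hecke operators and the constant term of $\widetilde H_N$}\label{sechecke}

Write $g=(N,12)$, $g'=12/g$ and $M=N/g$. Then $(M,g')=1$. Conversely, every $g\mid12$ and every $M$ prime to $12/g$ arise in this way. Put $\epsilon(m)=\kr{-4}{m}$ if $g$ is odd, and $\epsilon(m)=1$ if $g$ is even. We define
\[
H_N(z,w)=\sum_{dm=M}\epsilon(m)\sum_{b=0}^{m-1}\xi\Bigl(\frac{dz+g'b}{m},\,dw\Bigr)^g .
\]
Up to normalization, this is the index-raising Hecke operator of \cite[\S4]{ez}, in the version with characters from \cite{gn}, applied to $\xi^g$. Write
\[
\xi^g=\sum_{n\geq1}\sum_{\rho\in g/2+\zz}f_g(n,\rho)v^{gn}\zeta^\rho,
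\]
so that $f_g(n,\rho)=0$ unless $n\geq1$ and $n\equiv1\pmod{g'}$. Summing over $b$ gives
\begin{equation}\label{Hfour}
H_N=\sum_{dm=M}\epsilon(m)\,m\sum_{n\geq1}\sum_\rho f_g(mn,\rho)\,v^{gdn}\zeta^{d\rho}.
\end{equation}

\begin{lemma}\label{HinJ}
We have $H_N\in J_N$.
\end{lemma}

\begin{proof}
The condition on the Fourier expansion is clear from \eqref{Hfour}. Each summand of $H_N$ satisfies \eqref{ell}. Indeed, with $z'=(dz+g'b)/m$ we have $dz=mz'-g'b$, the product $gg'$ is even, and $gd\equiv gm\equiv N\pmod2$.

For \eqref{modu} we use two standard facts. A character of $SL_2(\zz)$ is determined by its value at $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\nu^g$ factors through $SL_2(\zz/g'\zz)$. Let $R_0=\operatorname{diag}(M,1)$. For an integer matrix $R$ of determinant $M$ with bottom row $(c_1,c_2)$, put
\[
\omega(R)=\nu^g(RR_0^{-1}\bmod g'),\qquad
F_R=e\Bigl(\frac{-Nc_1w^2}{2(c_1z+c_2)}\Bigr)\,\xi\Bigl(Rz,\frac{Mw}{c_1z+c_2}\Bigr)^g .
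\]
Then $F_R/\omega(R)$ depends only on the coset $SL_2(\zz)R$. Since $R_0TR_0^{-1}=T^M$, the character $\gamma\mapsto\nu^g(R_0\gamma R_0^{-1}\bmod g')$ equals $\nu^N$. Hence $\omega(R\gamma)=\omega(R)\nu^N(\gamma)$. The action of $\gamma$ in index $N/2$ sends $F_R$ to $F_{R\gamma}$. So the sum of $F_R/\omega(R)$ over all cosets satisfies \eqref{modu}.

The matrices $R=\left(\begin{smallmatrix}d&g'b\\0&m\end{smallmatrix}\right)$ with $dm=M$ and $0\leq b<m$ represent the cosets. For these, $RR_0^{-1}\equiv mI\pmod{g'}$, because $m^2\equiv1\pmod{g'}$. The $3$-part of $\nu^g$ is trivial on $\pm I$, and $\nu^g(-I)=(-1)^g$. It follows that $\omega(R)=\epsilon(m)$, so the sum is $H_N$.
\end{proof}

\begin{lemma}\label{Hconst}
We have
\[
h_0[H_N]=q^{-N/24}\sum_{n\geq0}q^n\sum_{d\mid(M,n)}\frac Nd\,\hP\Bigl(\frac N{d^2}n-\frac{N^2-d^2}{24d^2}\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{hr}, we need the terms of \eqref{Hfour} with $\rho=gm/2$. Only $n=m+g'l$ with $l\in\zz$ can contribute. Thus
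\[
h_0[H_N]=q^{-N/24}\sum_{dm=M}\sum_{l\in\zz}\epsilon(m)\,m\,f_g(m^2+g'ml,\,gm/2)\,q^{dl}.
\]
Put $r=g(m-1)/2$. If $m$ is odd, then $r\equiv0\pmod g$. If $m$ is even, then $4\mid g$ and $r\equiv g/2\pmod g$. In both cases $(-1)^r=\epsilon(m)$. So \eqref{hr} and \eqref{Pc} give
\[
\epsilon(m)f_g(m^2+g'ml,\,gm/2)=c_{\xi^g}(24gml-g^2m^2,\,r)=g\,\hP\Bigl(gml-\frac{g^2m^2-1}{24}\Bigr).
\]
This vanishes for $l<0$ by \eqref{lead}. Now substitute $gm=N/d$ and collect the terms with $dl=n$.
\end{proof}

Let $t$ be an indeterminate and let $\Lambda=\cc[\zeta^{\pm1/2}][[t^{1/2},v^{1/2}]]$, an integral domain. Let $Y\mapsto Y^*$ be the automorphism of $\Lambda$ that exchanges $t^{1/2}$ and $v^{1/2}$. We give the monomial $t^av^b\zeta^\rho$ the \emph{degree} $a+b-4\rho$. The series containing no monomial of negative degree form a subring $\Lambda^+$. Taking the part of degree $0$ is a ring homomorphism $\pi_0$ on $\Lambda^+$, and it is continuous for the $(t,v)$-adic topology. Put $Z=tv\zeta^{1/2}$.

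\begin{proposition}\label{Hsym}
The series $H=\sum_{N\geq1}H_Nt^N/N$ satisfies $H^*=H$, $H\in\Lambda^+$ and $\pi_0(H)=-\log(1-Z)$.
\end{proposition}

\begin{proof}
By \eqref{Hfour},
\begin{equation}\label{Hsum}
H=\sum_{g\mid12}\ \sum_{\substack{d\geq1\\(d,g')=1}}\ \sum_{m,n\geq1}\sum_\rho\frac{\epsilon(m)}{gd}\,f_g(mn,\rho)\,(t^{gm}v^{gn}\zeta^\rho)^d .
\end{equation}
Only terms with $mn\equiv1\pmod{g'}$ occur. So the condition $(m,g')=1$ is automatic, and $\epsilon(m)=\epsilon(n)$. This proves $H^*=H$.

Suppose $f_g(mn,\rho)\neq0$. The series in \eqref{defxi} and the Cauchy--Schwarz inequality give $gmn\geq6\rho^2/g-g/2$. Therefore
\[
16\rho^2\leq\tfrac83g^2\bigl(mn+\tfrac12\bigr)\leq4g^2mn\leq g^2(m+n)^2 .
\]
So every monomial in \eqref{Hsum} has degree at least $0$, with equality only for $m=n=1$ and $\rho=g/2$. Since $f_g(1,g/2)=1$, we get $\pi_0(H)=\sum_{N\geq1}Z^N/N$.
\end{proof}

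\section{A symmetric quotient of theta series}\label{secX}

We define
\begin{equation}\label{defX}
X=\frac{\displaystyle\sum_{m\geq1}\kr{-12}{m}\xi(z,mw)\,t^{m^2}}{\displaystyle1+\sum_{k\geq1}\psi(z,kw)\,t^{12k^2}}=\xi t-\xi\psi\,t^{13}+O(t^{25}).
\end{equation}
The coefficient of $t^N$ in $X$ lies in $J_N$. Multiplying the numerator and the denominator by $\eta$, we get $X=B/A$ with
\begin{align*}
A&=\sum_{m\geq1}\sum_{k\in\zz}\chi(m)\,t^{12k^2}v^{m^2/2}\zeta^{km},\\
B&=\sum_{m\geq1}\sum_{n\in\zz}\kr{-12}{m}\kr{-4}{n}t^{m^2}v^{3n^2/2}\zeta^{mn/2}.
\end{align*}
Neither $A$ nor $B$ is symmetric in $t$ and $v$. Their quotient is, because $3$ splits in $\zz[\sqrt{-2}]$.

\begin{proposition}\label{Xsym}
We have $X^*=X$, $X\in\Lambda^+$ and $\pi_0(X)=Z$.
\end{proposition}

\begin{proof}
Letting $m$ run over all of $\zz$ doubles both $A$ and $B$. Hence
\[
4A^*B=\sum_{\substack{x,y,n\text{ odd}\\k\in\zz}}\kr{-4}{xn}\kr{-3}{xy}\,t^{(x^2+2y^2)/2}\,v^{3(n^2+8k^2)/2}\,\zeta^{kx+yn/2}.
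\]
For all integers $x,y$, the symbol $\kr{-3}{xy}$ is the indicator function of $x\equiv y\pmod3$ minus that of $x\equiv-y\pmod3$. The substitution $(y,n)\mapsto(-y,-n)$ shows that the two resulting sums contribute equally. So $2A^*B$ is the same sum restricted to $x\equiv y\pmod6$, with the symbol $\kr{-3}{xy}$ removed.

The pairs of odd integers with $x\equiv y\pmod 6$ are parametrized bijectively by
\[
x=n'-4k',\qquad y=n'+2k'\qquad(n'\text{ odd},\ k'\in\zz).
\]
Equivalently, $x+y\sqrt{-2}=(1+\sqrt{-2})(n'+2k'\sqrt{-2})$. We obtain
\[
2A^*B=\sum_{\substack{n,n'\text{ odd}\\k,k'\in\zz}}\kr{-4}{nn'}\,t^{3(n'^2+8k'^2)/2}\,v^{3(n^2+8k^2)/2}\,\zeta^{nn'/2+kn'+k'n-4kk'}.
\]
Exchanging $(n,k)$ and $(n',k')$ shows that $A^*B=AB^*$. Thus $AA^*X=AA^*X^*$, and $X=X^*$.

The monomials of $v^{-1/2}A$ and of $v^{-1/2}B$ have degrees
\[
\tfrac12\bigl((m-4k)^2+8k^2-1\bigr)\qquad\text{and}\qquad(m-n)^2+\tfrac12(n^2-1),
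\]
respectively. These are nonnegative, and they vanish only for $(m,k)=(1,0)$ and for $m=n=1$. So $v^{-1/2}A$ is a unit of $\Lambda^+$ with $\pi_0(v^{-1/2}A)=1$, and $\pi_0(v^{-1/2}B)=Z$.
\end{proof}

\section{Relations among $H_N$, $X$ and $c\phi_N(n)$}\label{secmain}

We first evaluate all the forms $H_N$ at once. We then find the polar part of $\xi^N-H_N$, and finally prove Theorem \ref{mainth}.

\begin{theorem}\label{genth}
We have
\[
\sum_{N\geq1}H_N\frac{t^N}N=-\log(1-X).
\]
\end{theorem}

\begin{proof}
Let $Y=H+\log(1-X)=\sum_{N\geq1}F_Nt^N$. By Lemma \ref{HinJ} and \eqref{defX}, $F_N\in J_N$. By Propositions \ref{Hsym} and \ref{Xsym}, we have $Y^*=Y$, $Y\in\Lambda^+$ and $\pi_0(Y)=0$.

Suppose $Y\neq0$, and let $N$ be minimal with $F_N\neq0$. Then $Y$ is divisible by $t^N$, and so by symmetry it is divisible by $v^N$. Lemma \ref{rigid} gives $F_N=c\,\xi^N$ with $c\neq0$. The coefficient of $v^N\zeta^{N/2}$ in $\xi^N$ is $1$, so $c$ is the coefficient of $Z^N$ in $Y$. This contradicts $\pi_0(Y)=0$.
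\end{proof}

Since $X/t$ is a power series in $t^{12}$, the terms with $12\mid N$ in Theorem \ref{genth} and \eqref{Hsum} give
\[
1-X^{12}=\prod_{m,n\geq1}\prod_{\rho\in\zz}\bigl(1-t^{12m}q^n\zeta^\rho\bigr)^{f_{12}(mn,\rho)}.
\]
Theorem \ref{genth} may therefore be viewed as an analogue for $\xi$ of the Koike--Norton--Zagier product formula for the $j$-function.

Put $E_N=\xi^N-H_N\in J_N$. We apply the expansion
\[
-\log\Bigl(1-\frac U{1+V}\Bigr)=\sum_{\ell\geq1}\sum_{j\geq0}(-1)^j\frac{(\ell+j-1)!}{\ell!\,j!}\,U^\ell V^j
\]
to \eqref{defX}. In the coefficient of $t^N$, the only term with $\ell+j=N$ is $\xi^N/N$. So Theorem \ref{genth} gives
\begin{equation}\label{Eform}
E_N=N\sum_{(\vm,\vk)\in\cS_N}(-1)^{j+1}\frac{(\ell+j-1)!}{\ell!\,j!}\,F_{\vm,\vk},
\end{equation}
where $F_{\vm,\vk}=\prod_a\kr{-12}{m_a}\xi(z,m_aw)\prod_b\psi(z,k_bw)\in J_N$. By \eqref{flow},
\begin{equation}\label{Fmk}
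\widetilde F_{\vm,\vk}=\eta^{-\ell-j}\sum_{\vx\in\zz^\ell,\ \vy\in\zz^j}\chi(m_1\cdots m_\ell\,y_1\cdots y_j)\,q^{|\vx|^2/2+|\vy|^2/24}\,\zeta^{\vm\cdot\vx+\vk\cdot\vy}.
\end{equation}

\begin{lemma}\label{polar}
Let $N\geq13$ and $D=N^2-12N+12$. Then $c_{E_N}(\Delta,r)=0$ for $\Delta<-D$. Moreover $c_{E_N}(-D,r)$ equals $N$ if $r\equiv\pm1\pmod N$, and $0$ otherwise.
\end{lemma}

\begin{proof}
A term of \eqref{Fmk} with $\vm\cdot\vx+\vk\cdot\vy=r$ contributes only to indices
\[
\Delta\geq Q-N(\ell+j),\qquad\text{where } Q=12N|\vx|^2+N|\vy|^2-12r^2 .
\]
The Cauchy--Schwarz inequality gives $Q\geq0$. The number
\[
N-\ell-j=\sum_a(m_a^2-1)+\sum_b(12k_b^2-1)
\]
is at least $22$ for every pair in $\cS_N$ except $\vm=(1,\dots,1)\in\nn^{N-12}$, $\vk=(1)$. So all other pairs contribute only to $\Delta\geq-N(N-22)>-D$.

The exceptional pair has coefficient $N$ in \eqref{Eform}. For this pair $\ell+j=N-11$, and
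\[
Q=12\sum_{a<b}(x_a-x_b)^2+\sum_a(12x_a-y)^2 .
\]
Since $y$ is odd, $Q\geq N-12$, and so $\Delta\geq-D$. We have $Q=N-12$ exactly when $\vx=(u,\dots,u)$ and $y=12u\pm1$ for some $u\in\zz$. In that case $r=Nu\pm1$ and $\chi(y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Define $b_N(n)$ by \eqref{maineq}. By \eqref{cxi} and Lemma \ref{Hconst},
\begin{equation}\label{bE}
b_N(n)=c_{E_N}(N(24n-N),0),\qquad C_N=\eta^Nh_0[E_N].
\end{equation}
Now $h_0[E_N]$ is the constant term in $\zeta$ of $\widetilde E_N$. So \eqref{Eform} and \eqref{Fmk} give \eqref{cuspeq}, which proves i).

We turn to ii). If $N\leq12$, then $\cS_N$ is empty and $C_N=0$. Let $N\geq13$ and $\gamma\in SL_2(\zz)$. By \eqref{Slaw}, \eqref{adm} and the symmetry $h_{-r}=h_r$, there are constants $\lambda_r(\gamma)$ such that
\begin{equation}\label{gammalaw}
(cz+d)^{-(N-1)/2}\,(\eta^Nh_0[F])(\gamma z)=\sum_{0\leq r\leq N/2}\lambda_r(\gamma)\,(\eta^Nh_r[F])(z)
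\end{equation}
for every $F\in J_N$. For $F=\xi^N$, the functions on the right are linearly independent by \eqref{lead}, and the one with $r=0$ is $f_{\theta_{N-1}}$. So if $\gamma$ acts on $f_{\theta_{N-1}}$ by a scalar, then $\lambda_r(\gamma)=0$ for $r\neq0$, and $\gamma$ acts on $C_N$ by the same scalar. For odd $N$ we have $f_{\theta_{N-1}}\in M_{(N-1)/2}(\Gamma_0(N),\chi_N)$ by \cite[Theorem 2.1]{cwy}.

By \eqref{gammalaw} and Lemma \ref{polar}, the order in $q$ of $C_N/\eta^{11}$ at any cusp is at least
\[
\frac{N-11}{24}-\frac D{24N}=\frac{N-12}{24N}>0 .
\]
In particular $C_N$ is a cusp form. By \eqref{Slaw}, the expansion of $h_0[E_N]$ at the cusp $0$ is a nonzero multiple of $\sum_{s\bmod N}h_s[E_N]=2Nq^{-D/(24N)}+\cdots$. So $C_N/\eta^{12}$ has order $-1/(2N)$ there. This proves ii).

Finally, Proposition \ref{asym} and Lemma \ref{polar} give, subject to \eqref{adm},
\begin{equation}\label{asymE}
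c_{E_N}(\Delta,r)=\Bigl(\frac{2D^{3/2}}N\cos\frac{2\pi r}N+O(e^{-c\sqrt\Delta})\Bigr)G\Bigl(\frac{D\Delta}{N^2}\Bigr).
\end{equation}
By \eqref{bE}, part iii) is the case $r=0$.
\end{proof}

\section{Proofs of Theorems \ref{th13} and \ref{classth}}\label{secclass}

We begin with $N=13$. Define $\delta(m)$ and $L(m)$ by
\begin{gather*}
\sum_{m\geq-1}\delta(m)q^{m-1/24}=\frac{\eta(z)}{\eta(13z)^2},\\
L(m)=250P(25m-1)+\Bigl(8-10\kr{m+1}5\Bigr)P(m)+2P\Bigl(\frac{m+1}{25}\Bigr).
\end{gather*}

\begin{lemma}\label{lem13}
For $m\in\nn$ we have $13b_{13}(13m)+2\delta(m)=L(m)$. Moreover,
\[
26\,\delta(m)=\begin{cases}
0&\text{if $24m-1$ is a nonresidue modulo $13$,}\\
2c_{E_{13}}(24m-1,r)&\text{if $24m-1\equiv r^2\not\equiv0\pmod{13}$,}\\
b_{13}(n)&\text{if $m=13n-7$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The function $W=\eta(13z)^2/\eta(z)^2$ is invariant under $\Gamma_0(13)$, and $1/W(-1/z)=13W(z/13)$. So the trace of $1/W$ to $SL_2(\zz)$ is $1/W+169\,U(W)$, where $U(\sum a_nq^n)=\sum a_{13n}q^n$. This trace is holomorphic on $\hh$ and equals $q^{-1}-2+O(q)$. We recover the classical identity (see \cite{newman})
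\[
1/W+169\,U(W)=j(z)-746 .
\]
By \eqref{cwy13}, $\sum b_{13}(13m)q^m=26\,U(W)/(q;q)_\infty$. Hence
\[
\sum_{m\geq-1}\bigl(13b_{13}(13m)+2\delta(m)\bigr)q^m=\frac{2(j(z)-746)}{(q;q)_\infty}.
\]
The first claim now follows from the known action of the Hecke operator $T(25)$ on $1/\eta$ (Atkin \cite{atkin}; see also Ono \cite{ono}), namely
\[
\sum_{m\geq-1}\Bigl(125P(25m-1)-5\kr{m+1}5P(m)+P\Bigl(\frac{m+1}{25}\Bigr)\Bigr)q^m=\frac{j(z)-750}{(q;q)_\infty}.
\]

Next, $E_{13}=13\xi\psi$. Putting $x=r-y$ and $u=13y-12r$ in \eqref{Fmk}, we get
\[
h_r[E_{13}]=\frac{13}{\eta^2}\sum_{u\equiv r\ (\mathrm{mod}\ 13)}\chi(u)q^{u^2/312}.
\]
Sum over $r$ modulo $13$ and replace $z$ by $13z$. The result is
\[
26\,\delta(m)=\sum_{r\bmod13}c_{E_{13}}(24m-1,r).
\]
By \eqref{adm}, only those $r$ with $r^2\equiv24m-1\pmod{13}$ contribute. This gives the first two cases. If $m=13n-7$, then $24m-1=13(24n-13)$, and the third case follows from \eqref{bE}.
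\end{proof}

\begin{proof}[Proof of Theorem \ref{th13}]
The listed classes are those for which $24m-1$ is a nonresidue modulo $13$. For them Lemma \ref{lem13} gives $13b_{13}(13m)=L(m)$. Insert this in \eqref{cwy13}.
\end{proof}

All the negative assertions of Theorem \ref{classth} rest on the following lemma.

\begin{lemma}\label{obstr}
Let $s$ be a sequence of rational numbers such that $s(n)\approx\kappa\,G(\alpha n+\beta)$ on $\cA$, where $\kappa\neq0$, $\alpha>0$ and $\beta$ are real. If $s$ is $\hP$-linear on $\cA$, then $\kappa\in\qq$, and $\alpha n+\beta\in\zz$ for all $n\in\cA$. If $s$ is $P$-linear on $\cA$, then also $\alpha n+\beta\equiv-1\pmod{24}$ for all $n\in\cA$.
\end{lemma}

\begin{proof}
Split $\cA$ into finitely many progressions, on each of which every $c_i$ is a polynomial and every $\alpha_in+\beta_i$ is constant modulo $12\zz$. It suffices to treat one of them. The values of $s$ and $\hP$ are rational. So we may apply a $\qq$-linear projection $\cc\to\qq$ to the coefficients of the $c_i$. After collecting like terms and dropping those that vanish, we have
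\[
s(n)=\sum_{i=1}^Ic_i(n)\,\hP\Bigl(\frac{\lambda_i(n)+1}{24}\Bigr).
\]
Here the $c_i\in\qq[n]$ are nonzero, the $\lambda_i$ are distinct increasing affine functions, and each argument stays in one of the progressions of \eqref{defP}. In particular $\lambda_i(n)\in\zz$, and in the $P$-linear case $\lambda_i(n)\equiv-1\pmod{24}$. Put $\lambda_0(n)=\alpha n+\beta$ and $c_0=-\kappa$. It is enough to show that $\lambda_i=\lambda_0$ and $c_i=\kappa$ for some $i\geq1$.

Let $a$ be the largest slope among $\lambda_0,\dots,\lambda_I$. Let $S(y)$ be the sum of $c_i(y)G(\lambda_i(y))$ over those $i\geq0$ for which $\lambda_i$ has slope $a$. By \eqref{asymP}, we have $e^{-\pi\sqrt{an}/6}S(n)=O(e^{-c\sqrt n})$ on our progression, for some $c>0$. But $e^{-\pi\sqrt{ay}/6}S(y)$ is a meromorphic function of $y^{-1/2}$ near $0$. It must therefore vanish identically.

Now functions $G(\lambda(y))$ with distinct $\lambda$ of slope $a$ are linearly independent over $\cc[y]$. To see this, take a nontrivial relation and let $y_0$ be the largest zero of any $\lambda$ occurring in it. All terms but one are holomorphic at $y_0$. The remaining term is not meromorphic there, since $G(x)\sim-(12\sqrt3/\pi)x^{-3/2}$ as $x\to0^+$. This is a contradiction.

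The sum $S$ is nonempty and $\lambda_1,\dots,\lambda_I$ are distinct. So $S$ can vanish only if $\lambda_0=\lambda_i$ and $c_0+c_i=0$ for some $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classth}]
By \eqref{maineq}, the sequence $c\phi_N-b_N$ is $\hP$-linear on $\nn$, and it is $P$-linear if $(N,6)=1$.

Let $N\leq12$. Then $b_N=0$, which gives the positive assertions. If $c\phi_N$ is $P$-linear on $\cA$, then \eqref{asymP} and Lemma \ref{obstr} give $N^2\equiv1\pmod{24}$. So $N\in\{1,5,7,11\}$.

Let $N\geq14$, and suppose that $c\phi_N$ is $\hP$-linear on $\cA$. Then so is $b_N$. By Theorem \ref{mainth} iii) and Lemma \ref{obstr}, $D^{3/2}$ is rational. Hence $D=(N-6)^2-24$ is a square. The only ways to write $24$ as a difference of two squares are $5^2-1^2$ and $7^2-5^2$. This forces $N\in\{11,13\}$, a contradiction.

Let $N=13$. Here we may replace $c\phi_{13}$ by $b_{13}$. The map $\sigma(n)=169n-91$ satisfies $24\sigma(n)-13=169(24n-13)$. It is a bijection from $\nn$ onto the set of $n\in\nn$ with $169\mid24n-13$. Lemma \ref{lem13} with $m=13n-7$ gives
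\[
169\,b_{13}(\sigma(n))+b_{13}(n)=13L(13n-7).
\]
So $b_{13}$ is $P$-linear on a progression if and only if it is $P$-linear on the image of that progression under $\sigma$. The same holds for $\hP$.

Suppose $\cA\subseteq\cE$. On an arithmetic progression, the $13$-adic valuation of $24n-13$ either is constant or takes every large value. On $\cA$ it is odd, so it is a constant $2k+1$. Hence $\cA=\sigma^k(\cA_0)$, where $\cA_0$ is a progression of numbers $13m$ with $24m-1$ a nonresidue modulo $13$. On $\cA_0$ we have $13b_{13}(13m)=L(m)$. So $b_{13}$ is $P$-linear on $\cA_0$, and therefore on $\cA$.

Conversely, suppose that $b_{13}$ is $\hP$-linear on $\cA$ and that $n_0\in\cA\setminus\cE$. Pass to a subprogression through $n_0$ whose common difference is divisible by a high power of $13$. It has the form $\sigma^k(\cA_0)$, where $b_{13}$ is $\hP$-linear on $\cA_0$ and one of the following holds.
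\begin{itemize}
\item[(a)] No $n\in\cA_0$ is divisible by $13$. By Theorem \ref{mainth} iii),
\[
b_{13}(n)\approx\frac{250}{13}\,G\Bigl(\frac{25(24n-13)}{13}\Bigr).
\]
\item[(b)] $\cA_0$ consists of numbers $13m$ with $24m-1\equiv r^2\pmod{13}$, for a fixed $r\not\equiv0\pmod{13}$. By Lemma \ref{lem13}, $\delta$ is $\hP$-linear on the progression of these $m$. By the same lemma and \eqref{asymE},
\[
\delta(m)\approx\frac{250}{169}\cos\Bigl(\frac{2\pi r}{13}\Bigr)\,G\Bigl(\frac{25(24m-1)}{169}\Bigr).
\]
\end{itemize}
In both cases the argument of $G$ is not an integer. This contradicts Lemma \ref{obstr}, so $\cA\subseteq\cE$.
\end{proof}

\end{document}
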